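# Smooth Supersymmetric 3-cycles for N=1 Brane Boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karch, Lüst and Miemiec argued that brane boxes lift to M5-branes on special Lagrangian 3-cycles. For uniformly bent boxes they found such cycles, as reducible unions of products. We show that every uniformly bent box has a smooth, connected, embedded lift. We then go beyond uniform bending: the asymptotic charges of every anomaly free elliptic box are realized by a connected immersed special Lagrangian. The same holds for every anomaly free brane tiling on a finite cover of its torus. Finally we prove that a 3-cycle whose ends are pure NS and NS′ branes contains no D4-brane. With these boundary conditions the pure Yang–Mills box has no supersymmetric lift.

## 1 Introduction

Witten solved N=2 gauge theories by lifting their brane configurations to holomorphic curves in M-theory [1]. Chiral N=1 theories arise from the brane boxes of Hanany and Zaffaroni [2]. Karch, Lüst and Miemiec [3] showed that the lift of a box, compactified on a circle, must be a special Lagrangian 3-cycle in $\mathbb R^4\times T^2$.

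They found the cycle when the box obeys the uniform bending condition of Gimon and Gremm [4]. It is a union of two Seiberg–Witten curves, each times a line. It is therefore reducible, and singular where the two branches meet. They expected a lift for every anomaly free box with a supersymmetric vacuum, including pure Yang–Mills theory, but left this open.

Brane tilings later clarified the topology. They identify the ends of the NS5-brane [6] and relate anomaly cancellation to the D5 charges of these ends [7, 8]. This description gives charges but does not solve the special Lagrangian equation. To our knowledge, no irreducible lift other than a product has been constructed.

We prove three results.

1. Every uniformly bent box has a smooth, connected, embedded lift with the asymptotics found in [3]. It has no translation symmetry (Theorem 1).
2. The ends prescribed by an elliptic box are the ends of a connected special Lagrangian if and only if the anomaly cancels. This covers the non-uniform, diagonally sewn models of [5], which were set aside in [3]. For arbitrary brane tilings the statement holds on a finite cover (Theorem 2).
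3. A 3-cycle with pure NS and NS′ ends contains no D4-brane (Theorem 3). This contradicts the expectation of [3] for pure Yang–Mills theory, if the empty outer boxes are imposed as a boundary condition.

Our gluing methods have well-known predecessors. Lawlor necks [11] were glued into compact or asymptotically conical special Lagrangians in [12, 13]. Cylindrical ends were glued by Talbot [14] and by Chiu, Li and Lin [15]. The latter use holomorphic curves times tori to lift tropical curves to $T^*T^n$, and we borrow their "well centred" curves. The ends of a brane box are not covered by these theorems, so we prove the statements we need.

Section 2 describes the building blocks and Section 3 proves the theorems. The analysis is in the appendices.

## 2 N=2 Subsystems and Product Cycles

### 2.1 The M-theory geometry

We use the complex structure of [3],
$$u^1=x^{10}+ix^3,\qquad u^2=x^4+ix^7,\qquad u^3=x^6+ix^5,$$
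and write $u^j=q_j+ip_j$. The coordinates $q_1$ and $p_1$ have periods $2\pi R_{11}$ and $2\pi R_3$, with both radii finite. Put $q=(q_2,q_3)$ and $p=(p_2,p_3)$. The boxes lie in the $q$-plane. The ambient space is $X=T^2\times\mathbb R^4$. For elliptic models it is $X_\Lambda=X/\Lambda$, where $\Lambda$ is a lattice in the $q$-plane.

Define
$$\omega_I=dq_2\wedge dp_2+dq_3\wedge dp_3,\qquad \omega_J+i\omega_K=du^2\wedge du^3 .$$
Then $\omega=dq_1\wedge dp_1+\omega_I$, and $\Omega=du^1\wedge du^2\wedge du^3$ satisfies
$$\operatorname{Re}\Omega=dq_1\wedge\omega_J-dp_1\wedge\omega_K,\qquad \operatorname{Im}\Omega=dq_1\wedge\omega_K+dp_1\wedge\omega_J. \tag{1}$$
A supersymmetric, or special Lagrangian, 3-cycle is one on which $\omega=\operatorname{Im}\Omega=0$ [10]. We orient it by $\operatorname{Re}\Omega$. Two cycles have *the same asymptotics* if, outside a compact set, one is a graph over the other whose $C^1$ norm tends to zero at infinity.

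### 2.2 Two kinds of product

**Webs.** Let $\nu$ be a unit vector in the plane, and let $\nu^\perp$ be its rotation by $+\pi/2$. Put
$$s=\langle q,\nu\rangle+iq_1,\qquad v=p_1+i\langle p,\nu\rangle,\qquad z=e^{-s/R_{11}},\qquad w=e^{-iv/R_3}. \tag{2}$$
A *web* is a holomorphic curve in $(z,w)$ times the $q$-line along $\nu^\perp$, at constant $\langle p,\nu^\perp\rangle$. These are the N=2 subsystems of [3]. To see that they are special Lagrangian, rotate $\nu$ to the $q_3$-axis and use
$$ds\wedge dv=-\operatorname{Im}(du^1\wedge du^3)+i(dq_1\wedge dp_1+dq_3\wedge dp_3).$$

**Cores.** Let $(a,b)$ be coprime integers with $a>0$, and put $\kappa=bR_{11}/(aR_3)$. The circle $q_1-\kappa p_1=\text{const}$ in $T^2$ describes a five-brane with NS charge $a$ and D5 charge $b$. For a vector $m$ in the plane define
$$\zeta_m=\sqrt{1+\kappa^2}\,\langle p,m^\perp\rangle+i\langle q+\kappa p,m\rangle .$$
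For the two coordinate vectors $e_2,e_3$ one finds
$$d\zeta_{e_2}\wedge d\zeta_{e_3}=-(\omega_J+\kappa\omega_K)-i\sqrt{1+\kappa^2}\,\omega_I .$$
By (1), the circle times a curve holomorphic in the $\zeta$'s is special Lagrangian. We call it a *core* of charge $(a,b)$.

Let $\Lambda^*=\{m:\langle m,\Lambda\rangle\subset2\pi\mathbb Z\}$. The characters $\chi_m=e^{\zeta_m}$, $m\in\Lambda^*$, identify $\mathbb R^4/\Lambda$ with $(\mathbb C^*)^2$.

**Legs.** Let $m\in\Lambda^*$ be primitive and $\nu=m/|m|$. A *leg of type* $(m;a,b)$ is a flat half-cylinder $T^2\times\mathbb R_+\subset X_\Lambda$ given by
$$q_1-\kappa p_1=\text{const},\qquad \chi_m=\text{const},\qquad \langle p,\nu\rangle\gg0. \tag{3}$$
In the coordinates (2) it is $z^aw^{-b}=\text{const}$. Thus a leg is both a web and a core, which will allow us to join the two.

### 2.3 Curves and their ends

A Laurent polynomial in two variables is *nondegenerate* if its zero set in $(\mathbb C^*)^2$ is smooth and its restriction to each side of the Newton polygon has simple roots. We use the following standard facts ([16], and [15, §2] for the ends).

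- A generic polynomial with given support is nondegenerate.
- If the polygon is two-dimensional, a nondegenerate curve is connected.
- The curve has one end for each root of each side. These ends converge exponentially, with all derivatives, to distinct flat cylinders.

For a core, a counterclockwise side $\ell m$ with $m$ primitive gives $\ell$ legs of type $(m;a,b)$. For a web, plot the monomial $z^\alpha w^\beta$ at $(\alpha,\beta)$. A side of slope $-b/a$ then gives ends of charge $(a,b)$. They lie at $w\to\infty$ for an upper side and at $w\to0$ for a lower side. Vertical sides give semi-infinite D4-branes.

All these products have *bounded geometry*: near each point they are graphs over a ball of fixed radius, with uniform bounds on derivatives.

## 3 N=1 Brane Boxes and Smooth 3-cycles

### 3.1 Gluing supersymmetric cycles

We need two operations. Both are proved in Appendix B.

**Proposition 1.** *Take finitely many special Lagrangians of bounded geometry, fixed up to translation. Suppose certain pairs of their ends converge exponentially, from opposite directions, to a common flat cylinder. If each pair overlaps along a sufficiently long segment, the pairs can be joined. The result is an immersed special Lagrangian of bounded geometry, $C^1$-close to the pieces. Its remaining ends have unchanged asymptotics.*

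Two transverse special Lagrangian planes can be brought by $SU(3)$ to the form
$$\mathbb R^3,\qquad \operatorname{diag}(e^{i\phi_1},e^{i\phi_2},e^{i\phi_3})\,\mathbb R^3,\qquad 0<\phi_k<\pi,$$
with $\sum\phi_k=\pi$ or $2\pi$. Exchanging the planes exchanges the two cases. We draw an arrow from the first plane to the second when the sum is $\pi$. The direction of the arrow is determined by the sign of the intersection.

**Proposition 2.** *Let $L_1,\dots,L_r$ be connected immersed special Lagrangians of bounded geometry. Choose finitely many transverse intersection points $x$ between different $L_i$, and numbers $A_x>0$. Put*
$$Z_i=\sum_{\text{arrows into }L_i}A_x-\sum_{\text{arrows out of }L_i}A_x .$$
*Suppose that for each $i$ either $Z_i=0$, or $L_i$ is a Riemannian product $\Sigma\times\mathbb R$ with $\Sigma$ noncompact.*

*Then for small $t>0$ the connected sum at the chosen points is realized by a special Lagrangian $L_t$ of bounded geometry, with the asymptotics of $\bigcup L_i$. As $t\to0$ it converges to $\bigcup L_i$. Magnified by $1/t$ at a chosen point, it converges in $C^1$ on compact sets to a Lawlor neck.*

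*Suppose also that the $L_i$ are embedded with tubular neighbourhoods of uniform width, that all intersection points are chosen, and that different $L_i$ stay a positive distance apart outside a compact set. Then $L_t$ is embedded.*

### 3.2 Uniform bending

Consider $n\ge1$ NS and $n'\ge1$ NS′ branes, with $k_{\alpha,\alpha'}$ D4-branes in the box $[\alpha,\alpha']$. Uniform bending means that
$$k_{\alpha,\alpha'}=k_\alpha+k'_{\alpha'}$$
with nonnegative integers $k_\alpha$ and $k'_{\alpha'}$. We assume that there is at least one D4-brane, and label the two systems so that some $k_\alpha>0$.

The cycle of [3], with $x^3$ periodic, is the union of two webs. The first is $L_1=C\times\mathbb R_{q_2}$, where
$$C:\quad\sum_{\alpha=0}^n P_\alpha(w)\,z^\alpha=0,$$
and $P_\alpha$ is a generic Laurent polynomial with $k_\alpha$ zeros in $\mathbb C^*$. Its polygon is two-dimensional, so $L_1$ is connected.

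The second web, $C'\times\mathbb R_{q_3}$, is built in the same way from the $k'_{\alpha'}$. Call its components $L_2,\dots,L_r$. Here $r=2$, unless $C'$ consists of parallel flat cylinders. We place each $L_j$ so that it meets $L_1$.

**Theorem 1.** *After arbitrarily small translations of $L_2,\dots,L_r$, the union $\bigcup L_i$ is a limit of smooth, connected, embedded special Lagrangians $L_t\subset X$ with the same asymptotics. For small $t$, no continuous group of translations preserves $L_t$. If $\bigcup L_i$ has $M$ double points, then $L_t$ has an $(M-r+1)$-parameter family of square-integrable special Lagrangian deformations.*

*Proof.* Write $C$ locally as $s(v)$, and the component of $C'$ in $L_j$ as $s'(v')$. Along $L_1$ the coordinate $p_2$ is constant, and along $L_j$ so is $p_3$. A vector tangent to both therefore has $dv=dv'=dp_1$, and
$$dq_1=\operatorname{Im}\frac{ds}{dv}\,dp_1=\operatorname{Im}\frac{ds'}{dv'}\,dp_1 .$$
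If the two imaginary parts differ, then $dp_1=0$ and the vector vanishes.

The holomorphic function $ds/dv$ is not constant, because $C$ is not a cylinder. By analyticity, the difference map $L_1\times L_j\to X$ is therefore a local diffeomorphism on a dense open set. By Sard's theorem, an arbitrarily small translation makes $L_1\cap L_j$ nonempty and transverse.

Let $p_2=c$ on $L_1$ and $p_3=c'$ on $L_j$. We may also arrange that $c'$ is not the $p_3$-position of a D4 end of $C$, and that $c$ is not the $p_2$-position of a D4 end of $C'$. On all other ends these coordinates tend to infinity. So for small $\delta$ the sets
$$C\cap\{|p_3-c'|\le\delta\},\qquad C'\cap\{|p_2-c|\le\delta\}$$
are compact. If a point of $L_1$ is within distance $\delta$ of a point of $L_j$, the first set bounds $(q_3,p_3)$ and the second bounds $(q_2,p_2)$. Hence there are finitely many intersections, and the two cycles stay $\delta$ apart outside a compact set.

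The $L_j$ with $j\ge2$ remain a positive distance from each other. Each $L_i$ has a uniform tubular neighbourhood, since the ends of its curve approach distinct cylinders. Proposition 2 now gives $L_t$, for any choice of the $A_x$.

A translation symmetry along a sequence $t\to0$ would give a constant vector field tangent to a Lawlor neck. There is none, because the asymptotic planes of the neck are transverse.

Finally, consider the connected graph with the $L_i$ as vertices and the necks as edges. It has $M-r+1$ independent loops. Differentials of step functions across the necks give compactly supported closed 1-forms dual to these loops. Their $L^2$ harmonic projections have the same periods, and so are independent. The Lemma of Appendix A integrates them to deformations. ∎

By contrast, a product $\Sigma\times\mathbb R$ has no $L^2$ harmonic 1-form, since such a form would be constant along $\mathbb R$. The branches in [3] therefore have no normalizable moduli.

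**Example.** Sewing two pure $SU(k)$ systems gives $SU(2k)$ with $2k$ flavours [3]. For even $k$ we can choose the NS ends of both curves to have charges $(1,\pm k/2)$. Take $c$ and $c'$ large. The slices of $C$ and $C'$ then project to pairs of almost straight circles in $T^2$, and the double points are the crossings of these circles.

For a generic shift in $T^2$, circles of equal charge are disjoint. Each of the two pairs of opposite slope meets in $k$ points. So $M=2k$ and we obtain $2k-1$ moduli, which equals the rank of $SU(2k)$.

### 3.3 General anomaly free boxes

We now consider elliptic models, and use the dictionary of brane tilings [6, 7, 8]. The NS5-brane has one leg for each zig-zag path $j$. The homology class of the path determines a primitive vector $m_j\in\Lambda^*$, and $\sum m_j=0$. The leg carries a D5 charge $b_j$.

The jump of the rank across an edge of the tiling is the difference of the charges of the two paths through that edge. Anomaly free ranks correspond to the integer solutions of
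$$\sum_j b_jm_j=0 \tag{4}$$
[7, 8, 9]. The charges fix the ranks up to a common shift. Such a shift corresponds to D4-branes on the whole torus $T^3=\{p_1,p=\text{const}\}$. By a *lift* of the model we mean a special Lagrangian in $X_\Lambda$ whose ends are asymptotic to legs of the types $(m_j;1,b_j)$.

For the boxes of [2], the paths are the closed horizontal, vertical and diagonal lines, and the dictionary can be checked directly. Label the boxes by $x\in\mathbb Z^2$ modulo a sublattice. Let $S_1,S_2,S_3$ be the shifts by $(1,0)$, $(0,1)$, $(-1,-1)$. Since $S_1S_2S_3=1$, the anomaly condition is
$$\sum_i(S_i-S_i^{-1})\,k=(S_1-1)(S_2-1)(S_3-1)\,k=0 .$$
By Fourier expansion, $k=\sum_iF_i(y_i)$ with periodic real functions $F_i$ and $(y_1,y_2,y_3)=(x_2,-x_1,x_1-x_2)$. Put $b_i(y)=F_i(y+1)-F_i(y)+\lambda$. Then
$$(S_1-1)k=b_3(y_3)-b_2(y_2-1),$$
and cyclically. These jumps are integers, so one choice of $\lambda$ makes all the $b_i(y)$ integers. Each of the three families has mean charge $\lambda$, which gives (4). The box is uniformly bent exactly when $F_3$ is constant.

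**Theorem 2.** *Let $m_1,\dots,m_d\in\Lambda^*$ be primitive vectors that span the plane and sum to zero, and let $b_j\in\mathbb Z$. Consider special Lagrangians in $X_\Lambda$ whose ends are asymptotic to legs of the types $(m_j;1,b_j)$, each repeated $D$ times.*

*(i) If one exists, then (4) holds.*

*(ii) If (4) holds and the $m_j$ take three values, then a connected, properly immersed one exists with $D=1$.*

*(iii) If (4) holds, then a connected, properly immersed one exists for every $D\ge2+\max b_j-\min b_j$.*

*In (ii) and (iii), any number of D4 tori $T^3$ can be added by connected sum, without changing the ends.*

*Proof.* For (i), the cross-sections of the ends together bound a compact part of the cycle. For a fixed vector $e$, the closed form $dq_1\wedge d\langle q,e\rangle$ integrates over the $j$-th cross-section to a universal nonzero constant times $b_j\det(m_j,e)$. Stokes' theorem gives (4).

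For existence, we let cores carry the charges between different directions, and let webs redistribute them within each direction. For each value $m$ of the $m_j$, let $n(m)$ be the number of indices with $m_j=m$, and let $B(m)$ be the sum of their $b_j$.

*Step 1: choice of cores.* In case (ii), three vectors spanning the plane satisfy only one linear relation. Since $\sum n(m)m=\sum B(m)m=0$, the ratio $B(m)/n(m)$ is independent of $m$. Write it as $b/a$ in lowest terms. Then $a$ divides each $n(m)$. We take one core of charge $(a,b)$, whose polygon has sides $(n(m)/a)\,m$.

In case (iii), choose integers $b_-<\min b_j$ and $b_+>\max b_j$ with $b_+-b_-=D$. The numbers
$$\ell_-(m)=b_+n(m)-B(m),\qquad \ell_+(m)=B(m)-b_-n(m)$$
are positive, and $\sum\ell_\pm(m)\,m=0$ by (4). We take two cores, of charges $(1,b_\pm)$, whose polygons have sides $\ell_\pm(m)\,m$. Note that
$$\ell_-(m)\,(1,b_-)+\ell_+(m)\,(1,b_+)=D\,(n(m),B(m)).$$

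In both cases, the legs of the cores in direction $m$ carry the required total charge $D\,(n(m),B(m))$.

*Step 2: centring.* A polynomial with a given polygon is determined, up to scale, by its interior coefficients and by the roots $\rho$ of its side polynomials. The roots obey the single relation $\prod(-\rho)=1$. This relation defines an irreducible variety, in which the points with all $|\rho|=1$ are Zariski dense. We can therefore choose nondegenerate cores with all $|\rho|=1$, as in [15]. By (3), all their legs in direction $m$ then lie at $\langle p,m^\perp\rangle=0$.

*Step 3: webs.* Fix $m$ and use the coordinates (2) with $\nu=m/|m|$. Lift each incoming core leg to a cylinder $z^aw^{-b}=c$, where $(a,b)$ is its charge. Legs of equal charge have distinct constants $c$.

Form a convex polygonal path from the vectors $(a,-b)$ of the incoming legs. Form a concave path from the vectors $(1,-b_j)$ with $m_j=m$, each taken $D$ times. By Step 1, both paths run from the origin to $D\,(n(m),-B(m))$.

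If both paths are straight, the incoming legs already have the required type, and we leave them alone. Otherwise the paths are the lower and upper boundaries of a two-dimensional lattice polygon without vertical sides. Choose the coefficients on the lower boundary so that the side polynomials have the prescribed roots $c$. This is possible because the lower boundary is an open path. Choose the other coefficients generically.

Every upper side contains a lattice point with a free coefficient. If the upper path is bent, one of its corners will do. If it is straight, then the lower path is bent, so the upper side has lattice length at least two and contains an interior lattice point.

Varying a free coefficient amounts to varying the level of a regular function on the torus. By Sard's theorem, a generic choice makes the curve smooth and the roots of the upper sides simple. We obtain a connected web at $\langle p,m^\perp\rangle=0$. Its lower ends approach the incoming cylinders, and its upper ends have the required charges. The line along $m^\perp$ closes to a circle in $X_\Lambda$.

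*Step 4: joining.* Translate this web by $(\delta q,\delta p)=(-\kappa T\nu,T\nu)$, where $\kappa$ is the slope of one core. This preserves the cylinders of that core.

If there is a second core, of slope $\kappa'$, take $(\kappa'-\kappa)T|m|\in2\pi\mathbb Z$. By (3), the translation then preserves its cylinders in $X_\Lambda$ as well. So $T$ can be arbitrarily large, independently for each $m$.

Proposition 1 gives a special Lagrangian $L$ with the required ends. It is connected, because each core and each web is connected and each web is joined to every core.

*Step 5: D4 tori.* The map $(p_1,p):L\to S^1\times\mathbb R^2$ is proper. Its image stays near finitely many rays, so it is not surjective and has degree zero.

It has rank three somewhere on a core. Indeed, $p_1$ varies along the circle, and $p$ has rank two somewhere on any curve that is not a cylinder. This property persists on $L$. Hence the image contains infinitely many regular values.

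The torus over such a value meets $L$ transversally, in points of both signs. For each torus choose one point of each sign, with equal $A_x$. Then all $Z_i$ vanish, and Proposition 2 applies. ∎

**Corollary.** *Every anomaly free elliptic brane box has a connected lift, whether or not it is uniformly bent. Every anomaly free brane tiling has a connected lift on the cover $X_{D\Lambda}$, for all sufficiently large $D$.*

The first statement is (ii). For the second, each zig-zag path lifts to $D$ paths of the same charge on the torus $\mathbb R^2/D\Lambda$, so (iii) applies.

A simple non-uniform example is the $3\times3$ box with one extra D5-brane in each box of a diagonal. Its diagonal legs have charges $(1,1)$, $(1,-1)$ and $(1,0)$, and all other legs have charge $(1,0)$.

The cycles of Theorem 2 are in general only immersed. Two legs of one web with different charges wind around the $q$-torus at different rates, and cross repeatedly.

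### 3.4 Boxes without flavours

Return to $X$, and suppose that all outer boxes are empty. At large distance one should then see only NS and NS′ branes, possibly bent.

We call an end *pure* if it is a smooth graph with bounded gradient over $\{|y|>r_0\}\times S^1_{p_1}$, and $q_1$ does not wind around the $p_1$-circle. Here $y=(q_2,p_3)$ for an NS end and $y=(p_2,q_3)$ for an NS′ end. This allows logarithmic bending, and even linear bending.

**Theorem 3.** *Let $L\subset X$ be a special Lagrangian consisting of a compact part and finitely many pure ends. It may be singular, that is, a closed integral current calibrated by $\operatorname{Re}\Omega$. Then $dq_1$ vanishes on $L$. If $L$ is smooth, each component is a holomorphic curve times the $x^3$-circle, at constant $x^{10}$.*

*Proof.* On an NS end, the condition $\omega|_L=0$ gives
$$\frac{\partial q_1}{\partial q_2}=-\frac{\partial p_2}{\partial p_1},\qquad \frac{\partial q_1}{\partial p_3}=\frac{\partial q_3}{\partial p_1}.$$
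The right-hand sides have zero mean over the $p_1$-circle. So the mean of $q_1$ over this circle is independent of $y$. Subtracting it gives a real function $\varphi$ on the end, with $d\varphi=dq_1$ and zero mean on every circle. The same argument applies to an NS′ end.

On a special Lagrangian one has $*dq_1=\partial_{q_1}\lrcorner\operatorname{Re}\Omega=\omega_J$. The normal part of $\partial_{q_1}$ does not contribute, because $\operatorname{Im}\Omega|_L=0$. Also $\omega_J=d\theta$, with $\theta=q_2\,dq_3-p_2\,dp_3$.

Let $L_R$ be $L$ with its ends cut off at $|y|=R$. Apply Stokes' theorem on $L_R$, and then integrate by parts on its boundary:
$$E(R):=\int_{L_R}|dq_1|^2=\int_{L_R}dq_1\wedge\omega_J=-\int_{\partial L_R}d\varphi\wedge\theta=\int_{\partial L_R}\varphi\,{*dq_1}.$$
The Poincaré inequality on the $p_1$-circles and the gradient bound give
$$E(R)\le C\int_{\partial L_R}|dq_1|^2\le C'E'(R).$$
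So $E$ either vanishes or grows exponentially. But $E(R)\le\operatorname{vol}L_R\le CR^2$. Hence $E=0$.

It follows that $\partial_{q_1}$ is normal to $L$, and $\partial_{p_1}=J\partial_{q_1}$ is tangent. In the smooth case $L$ is invariant under translation in $p_1$, and Section 2.2 with $\kappa=0$ identifies its components. ∎

A D4-brane is an M5-brane that wraps $x^{10}$, so no such cycle contains one. In particular, the pure $SU(k)$ box has no supersymmetric lift with pure ends, at any finite radius $R_3$.

## 4 Conclusions

The reducible cycles of [3], in general position, are limits of smooth, connected, embedded ones. In elliptic boxes, anomaly cancellation is the only obstruction to a lift with the prescribed charges. Uniform bending is not needed. On the other hand, a supersymmetric vacuum of the field theory does not guarantee a lift with the naive boundary conditions, as Theorem 3 shows.

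These are statements about classical M5-branes. Theorem 2 identifies a model by its charges at infinity. We have not determined the overall rank of the cycle before tori are added, nor followed it to the limit in which individual boxes are visible. We also have not decided whether the cover is necessary for general tilings. Membrane instantons, which may lift the moduli, are not considered.

## Appendix A: Correcting an approximate solution

Let $\iota$ be an immersion of an oriented 3-manifold $L$ into $X$ or $X_\Lambda$, and let $\sigma:L\to[t,1]$ be a function. We say that $\iota$ has *bounded geometry at scale $\sigma$*, with constant $K$, if each $x\in L$ has a neighbourhood with the following properties:

- it is a graph over the ball of radius $\sigma(x)/K$ in the tangent plane;
- rescaled to the unit ball, the graph has $C^4$ norm at most one;
- $\sigma$ varies on it by at most a factor of two.

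Write $|\cdot|_k$ and $|\cdot|_{k,\gamma}$ for the suprema of the $C^k$ and Hölder norms over these charts. Each derivative is weighted by $\sigma(x)$, and $0<\gamma<1$ is fixed. Write $\iota^*\operatorname{Re}\Omega=c\,\mathrm{vol}$. For a 1-form $\alpha$ put
$$\|\alpha\|=t^{-5/2}\|\alpha\|_{L^2}+|\sigma^{-1}\alpha|_{1,\gamma},$$
with $\sigma$ frozen in each chart.

**Lemma.** *There are constants $\varepsilon_0$ and $C$, depending only on $K$, with the following property. Suppose that $\iota^*\omega=d\beta_1$ and $\iota^*\operatorname{Im}\Omega=d{*\beta_2}$ for $L^2$ 1-forms $\beta_1,\beta_2$, and that*
$$t^{-5/2}\big(\|\beta_1\|_{L^2}+\|\beta_2\|_{L^2}\big)+|\iota^*\omega|_2+|\iota^*\operatorname{Im}\Omega|_2+|c-1|_2\le\varepsilon\le\varepsilon_0 .$$
*Let $h$ be a closed and coclosed 1-form with $\|h\|\le\varepsilon$. Then there is a 1-form $\alpha$, with $L^2$ harmonic part $h$ and $\|\alpha\|\le C\varepsilon$, such that $\iota+J\alpha^\sharp$ is special Lagrangian. It has bounded geometry and the same asymptotics as $\iota$.*

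*Proof.* Let $\Phi$ be a form with constant coefficients, and let $V:L\to\mathbb C^3$. The homotopy formula gives
$$(\iota+V)^*\Phi=\iota^*\Phi+d\big(\iota^*(V\lrcorner\Phi)+Q_\Phi(V)\big). \tag{5}$$
Here $Q_\Phi$ is a polynomial in $V$ and $dV$, with $|Q_\Phi|\le C|V||dV|$ for $|dV|\le1$. Its differential $dQ_\Phi$ is the part of $(\iota+V)^*\Phi$ of degree at least two in $dV$. In particular it contains no second derivatives of $V$.

For $V=J\alpha^\sharp$ we have $\iota^*(V\lrcorner\omega)=-\alpha$ and $\iota^*(V\lrcorner\operatorname{Im}\Omega)=c\,{*\alpha}$. With $Q_1=Q_\omega$ and $Q_2=*Q_{\operatorname{Im}\Omega}$, the special Lagrangian equations become
$$d\alpha=d(\beta_1+Q_1),\qquad d^*\alpha=-d^*\big(\beta_2+(c-1)\alpha+Q_2\big). \tag{6}$$

Let $P$ and $P'$ be the orthogonal projections in $L^2$ onto the closures of $d\,C_c^\infty(L)$ and $d^*C_c^\infty(\Lambda^2T^*L)$. In the sense of distributions,
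$$dP=0,\qquad d^*P=d^*,\qquad dP'=d,\qquad d^*P'=0 .$$
Therefore any fixed point of
$$\mathcal F(\alpha)=h+P'(\beta_1+Q_1)-P\big(\beta_2+(c-1)\alpha+Q_2\big)$$
solves (6) and has harmonic part $h$. The projections have norm at most one, so no spectral gap is needed.

Apply the interior Schauder estimate for $d+d^*$ in each chart. Since $\sigma\ge t$, it gives
$$\|\eta\|\le C\big(t^{-5/2}\|\eta\|_{L^2}+|d\eta|_{0,\gamma}+|d^*\eta|_{0,\gamma}\big).$$
We also have $|dV|_{0,\gamma}\le C\|\alpha\|$. In the $L^2$ norm of $Q_i$, estimate the factor $V$ in $L^2$ and the factors $dV$ in the supremum norm. For $\|\alpha\|,\|\tilde\alpha\|\le1$ this yields
$$\|\mathcal F(0)\|\le C\varepsilon,\qquad \|\mathcal F(\alpha)-\mathcal F(\tilde\alpha)\|\le C\big(\varepsilon+\|\alpha\|+\|\tilde\alpha\|\big)\|\alpha-\tilde\alpha\| .$$
So $\mathcal F$ is a contraction on the ball of radius $2C\varepsilon$ when $\varepsilon_0$ is small.

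The fixed point gives a $C^{1,\gamma}$ special Lagrangian immersion. It is minimal, hence real analytic with uniform interior estimates [10]. Finally, $\alpha$ is in $L^2$ and is uniformly $C^{1,\gamma}$. By interpolation, it tends to zero in $C^1$ at infinity. ∎

Suppose that any two points $x,y$ whose images are within $\delta\max(\sigma(x),\sigma(y))$ of each other lie in a common chart. If $\varepsilon\ll\delta$, the corrected immersion is then an embedding, because $|V|\le C\varepsilon\sigma$ and $|dV|\le C\varepsilon$.

## Appendix B: The two gluing constructions

### B.1 Proof of Proposition 1

Write the two ends as graphs $V_-$ and $V_+$ over the common cylinder $T^2\times\mathbb R$. They decay exponentially in opposite directions. Near the middle of an overlap of length $T$, both are $O(e^{-\delta T})$ with all derivatives, for some $\delta>0$. Put $V=\chi V_-+(1-\chi)V_+$, where $\chi$ is a cutoff that varies over unit length there.

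Let $\Phi=\omega$ or $\operatorname{Im}\Omega$. By (5), the pullback of $\Phi$ to the graph of $V$ is $d\mathcal B(V)$, where $\mathcal B(V)=\iota^*(V\lrcorner\Phi)+Q_\Phi(V)$.

The forms $\mathcal B(V_\pm)$ are closed. Integrating each along the cylinder from its decaying end gives $\mathcal B(V_\pm)=d\xi_\pm$, with $\xi_\pm=O(e^{-\delta T})$ in the middle. Then
$$\mathcal B(V)-d\big(\chi\xi_-+(1-\chi)\xi_+\big)$$
is a primitive of the pullback of $\Phi$. It is supported in the cutoff region and is $O(e^{-\delta T})$.

The Lemma now applies with $\sigma=t=1$ and $h=0$. Its constant $K$ is independent of the lengths of the overlaps. ∎

### B.2 Proof of Proposition 2

**The neck.** For $a_1,a_2,a_3>0$, the Lawlor neck ([11], [12, Example 6.11]) is the embedded special Lagrangian $S^2\times\mathbb R\subset\mathbb C^3$ given by
$$u^k=x_k\,e^{i\psi_k(y)}\sqrt{a_k^{-1}+y^2},\qquad |x|=1,\quad y\in\mathbb R,$$
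where
$$\psi_k(y)=\int_{-\infty}^y\frac{a_k\,|s|\,ds}{(1+a_ks^2)\sqrt{\prod_l(1+a_ls^2)-1}} .$$
The angles $\phi_k=\psi_k(\infty)$ sum to $\pi$, and every triple of positive angles with this sum occurs.

Put $A=1/(3\sqrt{a_1a_2a_3})$. Then $\psi_k\sim A|y|^{-3}$ as $y\to-\infty$, and $\phi_k-\psi_k\sim Ay^{-3}$ as $y\to+\infty$. So the two ends are graphs of $J\nabla f$ over the two planes, with
$$f=\mp A/r+O(r^{-2})$$
and corresponding bounds on derivatives. The upper sign belongs to the plane from which the arrow leaves. By dilation, $A$ can take any positive value.

**The approximate solution.** At a chosen point $x$, insert the neck with $A=A_x$, scaled by $t$. Its ends have potentials $f_t=t^2f(\cdot/t)$. Each sheet of $\bigcup L_i$ through $x$ is the graph of $J\nabla g$ over its tangent plane, with $g=O(r^3)$.

Put $r_0=t^{3/4}$. On the shell $r_0\le r\le2r_0$ use the potential
$$U=\chi(r/r_0)f_t+(1-\chi(r/r_0))\,g ,$$
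where $\chi$ passes from 1 to 0. This gives a Lagrangian immersion $\iota_0$. It has bounded geometry, uniformly in $t$, at a scale $\sigma$ comparable to $\sqrt{t^2+r^2}$ near the necks and to $1$ elsewhere.

On the shells, $D^2U=O(t^3r_0^{-3}+r_0)=O(t^{3/4})$, and the same bound holds for its weighted derivatives. The error $\Psi=\iota_0^*\operatorname{Im}\Omega$ is supported on the shells and is $O(t^{3/4})$ in the same sense. So is $c-1$.

On a shell,
$$\Psi=(\Delta U-\det D^2U)\,d^3x=\operatorname{div}\Big(\nabla U-\tfrac13\operatorname{cof}(D^2U)\nabla U\Big)\,d^3x .$$
The flux through the outer sphere vanishes, since $g$ solves the equation in the whole ball. The flux through the inner sphere equals the flux of $f_t$ at infinity. Hence the integral of $\Psi$ over the shell is $\mp4\pi A_xt^3$. Summed over the shells in $L_i$, it is $4\pi Z_it^3$.

**The dual estimate.** Let $\eta\in C_c^\infty(L)$, and let $\bar\eta_i$ be its mean over a fixed small ball in $L_i$ away from the necks. By the Poincaré inequality, replacing $\eta$ by its mean over a shell changes $\int\eta\Psi$ by at most
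$$C\,t^{3/4}r_0^{5/2}\|d\eta\|_{L^2}=C\,t^{21/8}\|d\eta\|_{L^2}.$$
The means of $\eta$ over adjacent dyadic shells of radius $\rho$ differ by at most $C\rho^{-1/2}\|d\eta\|_{L^2}$. Sum over these shells, and use the Poincaré inequality on a fixed compact connected part of $L_i$. The mean over the innermost shell then differs from $\bar\eta_i$ by at most $Cr_0^{-1/2}\|d\eta\|_{L^2}$. Since $t^3r_0^{-1/2}=t^{21/8}$, we obtain
$$\int\eta\,\Psi=4\pi t^3\sum_iZ_i\bar\eta_i+O(t^{21/8})\,\|d\eta\|_{L^2}. \tag{7}$$

If all $Z_i$ vanish, the Riesz representation theorem gives $\Psi=d{*\beta_2}$ with $\|\beta_2\|_{L^2}\le Ct^{21/8}$. The Lemma applies with $\beta_1=0$, $h=0$ and $\varepsilon=Ct^{1/8}$.

**Sending flux to infinity.** Suppose $Z_i\ne0$, so that $L_i=\Sigma\times\mathbb R$. We construct a function $G_i$ on $L_i$ with the following properties:

- it vanishes near the chosen points;
- $\Delta G_i$ is compactly supported, with integral one;
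- $dG_i$ and all its derivatives are bounded and lie in $L^4$.

Take a product bump function $g_1g_2$ on $\mathbb R\times\Sigma$ with integral one. Its heat flow is a product $\mu_s\,\nu_s$. On $\mathbb R$, for $s\ge1$,
$$\|\mu_s\|_{L^4}\le Cs^{-3/8},\qquad \|\mu_s'\|_{L^4}\le Cs^{-7/8}.$$
On a connected, complete, noncompact manifold of bounded geometry, the heat kernel is at most $Cs^{-1/2}$ for $s\ge1$ [17]. Therefore $\|\nu_s\|_{L^2}\le Cs^{-1/4}$. The spectral theorem gives $\|d\nu_s\|_{L^2}+\|\Delta\nu_s\|_{L^2}\le Cs^{-3/4}$. The Bochner formula and the Sobolev inequality on $\Sigma$ then give
$$\|\nu_s\|_{L^4}\le Cs^{-1/4},\qquad \|d\nu_s\|_{L^4}\le Cs^{-3/4}.$$
Thus $\|d(\mu_s\nu_s)\|_{L^4}\le Cs^{-9/8}$, which is integrable at infinity.

The form $-\int_0^\infty d(\mu_s\nu_s)\,ds$ is therefore the differential of a function $G$, with $\Delta G=g_1g_2$ and $dG\in L^4$. Local elliptic estimates give the bounds on higher derivatives, and show that $dG$ decays at infinity with all its derivatives. Multiply $G$ by a function that vanishes near the chosen points and equals one outside a compact set. This does not change $\int\Delta G$, and gives $G_i$.

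Now displace $\iota_0$ along $L_i$ by $J\nabla(-4\pi t^3Z_iG_i)$. By (5), this adds $-4\pi t^3Z_i\,\Delta G_i\,\mathrm{vol}$ to $\Psi$. Since $\int\eta\,\Delta G_i=\bar\eta_i+O(\|d\eta\|_{L^2})$, the first term of (7) cancels.

The remaining new errors in $\omega$ and $\operatorname{Im}\Omega$ are the terms $dQ$ in (5). Because $dG_i$ and $\nabla dG_i$ lie in $L^4$, we have $\|Q\|_{L^2}\le Ct^6$. All new pointwise errors are $O(t^3)$. The Lemma again applies with $\varepsilon=Ct^{1/8}$.

**Conclusion.** The bound $\|\alpha\|\le Ct^{1/8}$ gives both convergence statements. The asymptotics are unchanged, because $\alpha$ and $dG_i$ decay.

Under the additional hypotheses, the embedding criterion of Appendix A holds with $\delta$ independent of $t$. On the necks this follows from scale invariance and the embeddedness of the Lawlor neck. Near a chosen point, the two transverse sheets are a distance comparable to $r$ apart. Elsewhere it follows from the uniform tubular neighbourhoods and the separation of the $L_i$. ∎
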